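\documentclass[final,3p,times]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vone}{\mathcal V_1}
\newcommand{\Vsub}{\mathcal V_{\leq 1}}
\newcommand{\RB}{\mathbf{RB}}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\eps}{\varepsilon}

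\journal{Preprint}

\begin{document}

\begin{frontmatter}

\title{Characterizing probabilistic powerdomains in a hierarchy between RB-domains and FS-domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far a probabilistic powerdomain is from being an RB-domain. Replacing finite posets by open subsets of Euclidean space, ordered by products of cones of dimension at most \(d\), turns the definition of RB-domains into that of a Cartesian closed category \(\RB_d\), with \(\RB_1=\RB\). For every nonempty dcpo \(P\) and every finite \(d\), we prove that \(\Vone(P)\in\RB_d\) if and only if \(P\) is a rooted tree of blocks with at most \(d+1\) elements each. The case \(d=1\) is the theorem of Chen, Kou and Lyu, together with Chen's extension of it to dcpos. We obtain a strictly increasing infinite chain of Cartesian closed categories between \(\RB\) and \(\FS\), all closed under retracts and bilimits. The limiting category \(\RB_\infty\) is also closed under \(\Vone\), and a Banach space without the approximation property shows that it is still smaller than \(\FS\).
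\end{abstract}

\end{frontmatter}

\section{Introduction}

Jung and Tix \cite{JT} asked whether the probabilistic powerdomain of Jones and Plotkin \cite{JP} preserves RB-domains or FS-domains. Both questions now have answers. Chen, Kou and Lyu \cite{CKL} proved that, for a finite poset \(P\), the powerdomain \(\Vone(P)\) is an RB-domain exactly when \(P\) is a rooted tree, and Chen \cite{Chen} extended this to all dcpos. In the positive direction, Chen, Kou and Lyu \cite{FVA} showed that subprobabilistic powerdomains of finite posets are FS-domains, and built from them a Cartesian closed category \(\omega\mathbf{FVA}\) closed under \(\Vone\). Xi, Shen and Zhao \cite{XSZ} then proved that probabilistic powerdomains of pointed FS-domains are FS-domains.

These results place the powerdomains of all finite pointed posets other than trees in \(\FS\setminus\RB\), without distinguishing among them. For instance, they do not say whether all of them can be built from RB-domains and the powerdomain of the four-point diamond. The aim of this paper is to show that the tree theorem is the first case of an infinite classification, which answers this question negatively.

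Roughly, a pointed dcpo belongs to \(\RB_d\) if its identity is approximated by maps that factor through open subsets of \(\R^N\), where \(N\) is arbitrary and the order is given by a product of cones of dimension at most \(d\) (Definition~\ref{def:RBd}). Our main result, Theorem~\ref{thm:main}, states that for every nonempty dcpo \(P\) and every integer \(d\ge1\),
\[
\boxed{\ \Vone(P)\in\RB_d\quad\Longleftrightarrow\quad P\text{ is a }(d+1)\text{-block tree}.\ }
\]
A finite poset is an \(n\)-block tree if it has a least element and every block of its Hasse graph has at most \(n\) vertices. Infinite posets must satisfy one more condition (Definition~\ref{def:block}). The \(2\)-block trees are the pointed posets whose principal ideals are chains, so \(d=1\) gives the RB classifications of \cite{CKL,Chen}. We also prove that
\[
\RB=\RB_1=\RB_2\subsetneq\RB_3\subsetneq\RB_4\subsetneq\cdots\subsetneq\RB_\infty\subsetneq\FS,
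\]
and that every \(\RB_d\) is closed under finite products, function spaces, retracts and bilimits. Three consequences can be stated without the new classes.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let \(n\ge2\). If a finite pointed poset \(P\) has a block with more than \(n\) vertices, these four operations cannot produce \(\Vone(P)\) from RB-domains and powerdomains of \(n\)-block trees.
\item Some countably based FS-domain cannot be produced from RB-domains by these operations together with \(\Vone\).
\item For a pointed Lawson-compact algebraic domain \(P\) that is not FS, the powerdomain \(\Vone(P)\) may or may not be FS.
\end{enumerate}

The obstruction builds on the matrix-valued flux of \cite{CKL}, where the flux of a finite-valued monotone map is shown to be a sum of positive operators of rank one. We show that factoring through cones of dimension at most \(d\) gives a sum of positive operators of rank at most \(d\), whereas a block with \(n\) vertices requires rank \(n-1\). The positive direction uses the logarithmic correction of \cite{XSZ}. For function spaces we use randomized grid rounding and barycentric reconstruction, as in \cite{FVA}, and add a selection argument because our open sets need not be convex.

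Section~\ref{sec:prelim} introduces the classes \(\RB_d\), and Section~\ref{sec:ccc} shows that they are Cartesian closed. Section~\ref{sec:rank} contains the rank obstruction. Section~\ref{sec:class} proves the classification, and Section~\ref{sec:infty} treats \(d=\infty\).

\section{Probability valuations and \texorpdfstring{\(d\)}{d}-deflations}\label{sec:prelim}

\subsection{Domain-theoretic notation}

Our references for domain theory are \cite{AJ,Gierz}. A Scott-continuous map \(f:D\to D\) is a \emph{deflation} if \(f\le\id\) and \(f(D)\) is finite. It is \emph{finitely separated} if there is a finite set \(M\) such that every \(x\) satisfies \(f(x)\le m\le x\) for some \(m\in M\). In that case \(f(x)\ll x\). A pointed dcpo belongs to \(\RB\), respectively \(\FS\), if its identity is a directed supremum of deflations, respectively of finitely separated maps.

The dcpo \(\Vone(P)\) consists of the continuous probability valuations on the Scott-open sets of \(P\), ordered pointwise. We use the following standard facts \cite{JP,Jones,Edalat}. The pushforward operation \(f\mapsto f_*\) preserves directed suprema. A Scott-continuous \(p:P\to\Vone(Q)\) has the Scott-continuous extension \(p^\dagger(\mu)(U)=\int p(x)(U)\,d\mu(x)\). If \(P\) is pointed and continuous, then \(\Vone(P)\) is continuous, with the simple probability valuations as a basis. If \(P\) is finite, then \(\Vone(P)\) is the simplex \(\Delta_P\), and directed suprema are Euclidean limits.

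The union of all \(\mu\)-null open sets is null. Its complement \(\supp\mu\) therefore meets every open set of positive mass. If \(\mu\le\delta_x\), then \(\supp\mu\subseteq\down x\). A simple valuation is \emph{carried by} a set if all its atoms lie in that set.

\subsection{Cones and Hasse graphs}

A cone \(K\subseteq\R^N\) is \emph{proper} if it is closed, convex and pointed and has nonempty interior. It orders \(\R^N\) by \(u\le v\Leftrightarrow v-u\in K\). With each such cone we fix \(e\in\Int K\) and a linear functional \(\ell\) such that \(\|v\|\le\ell(v)\) on \(K\). Thus
\begin{equation}\label{eq:interval}
u\le v\le w\quad\Longrightarrow\quad \|v-u\|,\ \|w-v\|\le\ell(w-u).
\end{equation}
For \(1\le d\le\infty\), a \emph{\(d\)-cone} is a cone linearly isomorphic to a finite product of proper cones of dimension at most \(d\).

We write \(x\prec y\) if \(y\) covers \(x\), and \(x\parallel y\) if \(x\) and \(y\) are incomparable. The \emph{Hasse graph} of a poset is the undirected graph of its covers. A \(2\)-connected graph has at least three vertices, and the \emph{blocks} of a finite connected graph are its bridges and its maximal \(2\)-connected subgraphs. Any two edges of a \(2\)-connected graph lie on a common cycle, and two \(2\)-connected subgraphs sharing two vertices have \(2\)-connected union \cite{Diestel}. For a finite set \(S\), let \(H_S\) be the space of vectors in \(\R^S\) with coordinate sum zero.

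\begin{lemma}[{Hasse cones \cite[Lemmas 4.1 and 4.2]{CKL}}]\label{lem:hasse}
Let \(P\) be a finite connected poset. Then \(K_P=\cone\{\delta_y-\delta_x:x\prec y\}\) is a proper cone in \(H_P\) that induces the order of \(\Vone(P)\). Each of the listed generators spans an extreme ray.
\end{lemma}

\begin{definition}\label{def:block}
Let \(n\ge2\). A poset \(P\) is an \emph{\(n\)-block tree} if:
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item \(P\) has a least element;
\item every finite \(2\)-connected subgraph of its Hasse graph has at most \(n\) vertices;
\item whenever \(a,b\le t\) and \(a\parallel b\), the ideal \(\down t\) contains two finite saturated chains, one through \(a\) and one through \(b\), that have the same endpoints and are otherwise disjoint.
\end{enumerate}
\end{definition}

For finite pointed posets (B3) is automatic, as the last paragraph of the proof of Proposition~\ref{prop:necessity} shows. Hasse graphs have no triangles, so for \(n=2,3\) the definition says that \(P\) is pointed and its principal ideals are chains.

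\subsection{The classes \texorpdfstring{\(\RB_d\)}{RBd}}

The \emph{limit} of an increasing net means its supremum in a dcpo, and its Euclidean limit in a subset of \(\R^N\). A map between such ordered sets is \emph{order-continuous} if it is monotone and preserves the limits of increasing nets that exist in its domain.

\begin{definition}\label{def:RBd}
A \emph{\(d\)-deflation} of a dcpo \(D\) is a map \(f\le\id_D\) with a factorization
\[
D\xrightarrow{\ \alpha\ }O\xrightarrow{\ \beta\ }D,
\]
where \(O\) is an open subset of some \(\R^N\) ordered by a \(d\)-cone, \(\alpha\) and \(\beta\) are order-continuous, and \(\alpha(D)\) lies in a compact set \(Z\subseteq O\). The class \(\RB_d\) consists of the pointed dcpos whose identity is a directed supremum of \(d\)-deflations.
\end{definition}

Given such a factorization, put \(f_t(x)=\beta(\alpha(x)-te)\) for small \(t\ge0\). These maps are \(d\)-deflations, and they increase to \(f\) as \(t\downarrow0\).

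Call a set \(\mathcal F\) of maps below \(\id_D\) \emph{dense} if, given finitely many Scott-open sets \(U_i\) and points \(x_i\in U_i\), some \(f\in\mathcal F\) satisfies \(f(x_i)\in U_i\) for all \(i\).

\begin{lemma}[Density suffices]\label{lem:dense}
A pointed dcpo belongs to \(\RB_d\) if and only if its \(d\)-deflations are dense. Moreover, \(\RB_d\subseteq\FS\) and \(\RB_1=\RB_2=\RB\).
\end{lemma}

\begin{proof}
We first show that if \(\mathcal F\) is a dense set of finitely separated maps, then \(\{f^2:f\in\mathcal F\}\) is directed with supremum \(\id\). For \(f\) with separating set \(M\), the set
\[
N_f(x)=D\setminus\bigcup\{f^{-1}(\down m):m\in M,\ f(x)\not\le m\}
\]
is an open neighbourhood of \(x\) contained in \(\up f(x)\). Suppose \(f(x_i)\in U_i\). Choose \(g\in\mathcal F\) with \(g(x_i)\in N_f(x_i)\) and \(g(f(x_i))\in U_i\). Then \(g^2(x_i)\in U_i\), so the squares are dense. If \(g^2(m)\in N_f(m)\) for every \(m\in M\), then \(f(x)\le m\le x\) gives
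\[
f^2(x)\le f(m)\le g^2(m)\le g^2(x).
\]
These finitely many conditions can be imposed for two maps \(f\) at once. Hence the squares are directed, and by density their supremum is \(\id\).

Let \(f\) be a \(d\)-deflation and let \(t>0\) be small. For \(z\in Z\), we have \(y-te\le z-te/2\le y\) for all \(y\) near \(z\). By compactness, finitely many points \(\beta(z-te/2)\) separate \(f_t\) from the identity. If the \(d\)-deflations are dense, so are the maps \(f_t\), and their squares are again \(d\)-deflations. This proves the first two assertions.

A proper cone in the plane is simplicial. So for \(d\le2\) we may assume that \(K=\R^N_{\ge0}\) and \(e=(1,\dots,1)\). Inserting the coordinatewise map \(y\mapsto t(\lceil y/t\rceil-1)\) between \(\alpha\) and \(\beta\) gives, for small \(t\), a deflation between \(f_t\) and \(f\). The first paragraph now yields \(\RB_2\subseteq\RB\).

Conversely, let \(f\) be a deflation. Choose an order embedding \(\chi:f(D)\to\{0,1\}^N\) and put \(\alpha=\chi f\). Let \(O\) be the union of the open cubes of side one centred at the points \(\chi(m)\), and let \(\beta\) equal \(m\) on the cube around \(\chi(m)\). This exhibits \(f\) as a \(1\)-deflation.
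\end{proof}

\begin{lemma}[Approximation]\label{lem:approx}
Suppose that the maps below \(\id_D\) that factor Scott-continuously through members of \(\RB_d\) are dense. Then \(D\in\RB_d\). In particular, \(\RB_d\) is closed under retracts and bilimits.
\end{lemma}

\begin{proof}
Let \(s:D\to E\) and \(r:E\to D\) satisfy \(E\in\RB_d\), \(rs\le\id\) and \(rs(x_i)\in U_i\). Then \(r(\bot)\) is least in \(D\). Choose a \(d\)-deflation \(f\) of \(E\) with \(fs(x_i)\in r^{-1}(U_i)\). Since \(rfs\) is a \(d\)-deflation, Lemma~\ref{lem:dense} applies.
\end{proof}

\section{Randomized rounding and function spaces}\label{sec:ccc}

Deterministic rounding to a grid is not monotone for a general cone. The randomized rounding below follows an idea of \cite{FVA}; its weights are box splines.

\begin{lemma}[Randomized rounding]\label{lem:round}
Let \(f\) be an \(\infty\)-deflation of \(D\), and let \(0\le s<t\) be small. There are a finite set \(M\subseteq D\) and a Scott-continuous map \(p:D\to\Vone(M)\) such that \(p(x)\) is carried by the order interval \([f_t(x),f_s(x)]\) for every \(x\).
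\end{lemma}

\begin{proof}
For \(\eta>0\), the invertible linear map \(Tv=v+\eta\ell(v)e\) sends \(K\setminus\{0\}\) into \(\Int K\). Hence the unit vectors of \(K\) are covered by finitely many simplices with rational vertices in \(T^{-1}K\). Clearing denominators gives \(v_1,\dots,v_r\in\mathbb Z^N\) with \(Tv_i\in K\) and \(K\subseteq\cone\{v_1,\dots,v_r\}\).

Let \(\xi=\xi_0+\sum_i\xi_iv_i\), where \(\xi_0\) is uniform on \([0,1]^N\), the other \(\xi_i\) are uniform on \([0,1]\), and all are independent. Put
\[
R(y)=\lambda T\lfloor y/\lambda+\xi\rfloor-\tfrac{s+t}{2}e\qquad(y\in\R^N).
\]
Choose first \(\eta\) and then \(\lambda>0\) so small that \(R(y)\in O\) and \(y-te\le R(y)\le y-se\) for all \(y\in Z\) and all values of \(\xi\). Only finitely many values \(R(y)\) occur for \(y\in Z\). Let \(M\) be their image under \(\beta\), and let \(p(x)\) be the law of \(\beta(R(\alpha(x)))\).

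Since \(\xi\) has a density, the probability of each value depends continuously on \(y\). It remains to show that \(\Pr(R(y)\in W)\) is monotone in \(y\) for every upper set \(W\subseteq\R^N\), and it suffices to check the directions \(v_i\). Conditionally on all variables except \(\xi_i\), the probability that \(R(y+\lambda uv_i)\in W\) has the form \(\int_u^{u+1}\varphi\) for an indicator function \(\varphi\). Since \(v_i\in\mathbb Z^N\) and \(Tv_i\in K\), we have \(\varphi(w+1)\ge\varphi(w)\). So this integral is nondecreasing in \(u\).
\end{proof}

\begin{theorem}[Function spaces]\label{thm:ccc}
If \(D\in\RB_\infty\) and \(E\in\RB_d\), then \([D\to E]\in\RB_d\). Consequently, \(\RB_d\) is Cartesian closed for \(1\le d\le\infty\).
\end{theorem}

\begin{proof}
Products of \(d\)-deflations are \(d\)-deflations, so only the first assertion needs proof. Let \(f\) be an \(\infty\)-deflation of \(D\). Let \(g=\beta\alpha\) be a \(d\)-deflation of \(E\), with data \(K,O,Z,e,\ell\) in \(\R^N\), and let \(t>0\) be small. We construct a \(d\)-deflation \(\Phi\) of \([D\to E]\) with
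\begin{equation}\label{eq:sandwich}
g_thf_t\le\Phi(h)\le h .
\end{equation}
Such maps are dense, so Lemma~\ref{lem:dense} will finish the proof.

Choose \(\eps>0\) so that the \(5\eps\)-neighbourhood of \(Z\) lies in \(O\). Choose \(c\in\R\) and an integer \(J\ge1\) such that \(c<\ell<c+J\eps\) on the \(\eps\)-neighbourhood of \(Z\). Take \(t=t_0>\dots>t_{J+2}=0\). Lemma~\ref{lem:round} gives one finite set \(M\) and maps \(p^0,\dots,p^{J+1}:D\to\Vone(M)\), with \(p^j(x)\) carried by \([f_{t_j}(x),f_{t_{j+1}}(x)]\).

Order \((\R^N)^M\) by the \(d\)-cone \(K^M\), and consider the open set
\[
O'=\{y:\dist(y_m,Z)<\eps\text{ for all }m,\quad y_{m'}-y_m\in\Int K\text{ whenever }m<m'\}.
\]
Choose numbers \(0<\tau_m<\min(t,\eps/\|e\|)\) with \(\tau_m>\tau_{m'}\) whenever \(m<m'\). Put
\[
\alpha'(h)=\bigl(\alpha(h(m))-\tau_me\bigr)_{m\in M}.
\]
This map is order-continuous. Its image lies in a compact subset of \(O'\), because the monotone maps \(M\to Z\) form a compact set.

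For \(x\in D\) and \(y\in O'\), let \(v_j(x,y)=\sum_mp^j(x)_my_m\). Since \(m\mapsto y_m\) is monotone, \(v_j\) is order-continuous in each variable and increases with \(j\). These averages need not lie in \(O\), so we select one that does. Let \(k=k(x,y)\) be the least \(k\in\{1,\dots,J\}\) such that
\[
\ell(v_{k+1}(x,y))\le c+k\eps .
\]
Then \(\ell(v_{k-1})>c+(k-2)\eps\), by minimality if \(k\ge3\) and by the choice of \(c\) otherwise. Thus \(\ell(v_{k+1}-v_{k-1})<2\eps\). If \(m\) is an atom of \(p^k(x)\), then both \(y_m\) and \(v_k\) lie between \(v_{k-1}\) and \(v_{k+1}\). By \eqref{eq:interval}, \(\|v_k-y_m\|<4\eps\), and therefore \(v_k\in O\).

The index \(k(x,y)\) is monotone in each variable. The condition \(k(x,y)>j\) is a finite conjunction of strict inequalities. Hence, along a convergent increasing net, \(k\) eventually takes its value at the limit. It follows that
\[
\beta'(y)(x)=\beta\bigl(v_{k(x,y)}(x,y)\bigr)
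\]
defines an order-continuous map \(\beta':O'\to[D\to E]\). For \(y=\alpha'(h)\), every \(v_j(x,y)\) lies between \(\alpha(h(f_t(x)))-te\) and \(\alpha(h(x))\). So \(\Phi=\beta'\alpha'\) satisfies \eqref{eq:sandwich}.
\end{proof}

\section{The Euclidean rank obstruction}\label{sec:rank}

Throughout this section and the next, \(d\) is finite.

\subsection{Fluxes of factorized maps}

Let \(H\) and \(H'\) be Euclidean spaces ordered by proper cones. A linear map is \emph{positive} if it is monotone. Define
\[
\mathcal R_d=\cone\{A:H\to H'\ :\ A\text{ is positive and }\operatorname{rank}A\le d\}.
\]
This cone is closed. Indeed, take \(e\) for \(H\) and \(\ell\) for \(H'\). Every nonzero generator can be scaled so that \(\ell(Ae)=1\). The scaled generators form a compact set by \eqref{eq:interval}, so their convex hull is compact and omits \(0\).

Fix an open ball \(\Omega\subseteq H\) and a function \(0\le\psi\in C_c^\infty(\Omega)\) of integral one. Monotone maps on open sets are Lebesgue measurable, because upper sets are \cite[Lemma 5.3]{CKL}. As in \cite{CKL}, the \emph{flux} of a bounded monotone map \(F\) on \(\Omega\) is
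\[
T_F=-\int_\Omega F(x)\nabla\psi(x)^T\,dx .
\]
If \(F\) is linear, then \(T_F=F\). For a positive vector \(v\) and a positive functional \(\lambda\), the distribution \(\partial_v(\lambda F)\) is nonnegative and hence is a Radon measure. Thus \(F\) has locally bounded variation, the measure \(DF\) takes positive maps as values, and \(T_F=\int\psi\,dDF\).

We use Vol'pert's chain rule \cite[Theorem 3.96]{AFP}. If \(a\) has locally bounded variation and \(g\) is Lipschitz and \(C^1\), then
\begin{equation}\label{eq:volpert}
D(g\circ a)=\nabla g(\tilde a)\,\widetilde Da+\bigl(g(a^+)-g(a^-)\bigr)\nu^T\,\mathcal H^{\dim H-1}|_{J_a}.
\end{equation}
Here \(\tilde a\) is the approximate limit of \(a\), and \(\widetilde Da\) is the restriction of \(Da\) to the set where this limit exists. That set is disjoint from the jump set \(J_a\), on which \(a^\pm\) are the one-sided limits and \(\nu\) is the normal.

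\begin{lemma}[Rank of a factorized flux]\label{lem:flux}
Let \(O\subseteq\R^N\) be open and ordered by a \(d\)-cone. Let \(a:\Omega\to O\) be monotone with image in a compact set \(Z\subseteq O\), and let \(b:O\to H'\) be bounded and order-continuous. Then \(T_{b\circ a}\in\mathcal R_d\).
\end{lemma}

\begin{proof}
Convolve \(b\) with a smooth probability density supported in the order interval \([0,e/k]\) of \(\R^N\). For large \(k\), the result \(b_k\) is smooth and monotone near \(Z\), and
\[
b(y-e/k)\le b_k(y)\le b(y)\qquad(y\in Z).
\]
Hence \(b_k\to b\) pointwise and boundedly on \(Z\), and \(T_{b_k\circ a}\to T_{b\circ a}\). Since \(\mathcal R_d\) is closed, it suffices to treat \(b_k\). Choose a smooth compactly supported \(g\) equal to \(b_k\) near \(Z\), and apply \eqref{eq:volpert}.

The first term has density \(\nabla g(\tilde a)A\) with respect to \(|\widetilde Da|\), where \(A:H\to\R^N\) is positive almost everywhere. The map \(\nabla g(\tilde a)\) is positive because \(\tilde a\in Z\). Let \(\pi_i\) be the projections onto the factors of the \(d\)-cone. They are positive, have rank at most \(d\), and sum to the identity. Therefore
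\[
\nabla g(\tilde a)A=\sum_i\nabla g(\tilde a)\pi_iA\in\mathcal R_d .
\]
The density of the second term has rank at most one. It is positive almost everywhere, because this term is the restriction of \(D(g\circ a)\) to \(J_a\) and \(g\circ a\) is monotone. Integrating both terms against \(\psi\) gives an element of the closed convex cone \(\mathcal R_d\).
\end{proof}

\subsection{Two-connected graphs}

The last step of the next proof is the argument behind the theorem of Loewy and Schneider \cite{LS} that the identity is an extreme positive operator on an indecomposable cone.

\begin{proposition}[Block obstruction]\label{prop:block}
Suppose that \(\Vone(P)\in\RB_d\), and let \(\rho:P\to R\) be a Scott-continuous map to a finite pointed poset. Let \(\Gamma\) be a finite \(2\)-connected graph with vertex set \(S\subseteq P\). Assume that \(\rho\) is injective on \(S\), and that each edge of \(\Gamma\) is a pair \(x<y\) with \(\rho(x)\prec\rho(y)\). Then \(|S|\le d+1\).
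\end{proposition}

\begin{proof}
Order \(H=H_S\) by the cone generated by the edge vectors \(\delta_y-\delta_x\) of \(\Gamma\). These vectors span \(H_S\), and a linear extension of \(S\) gives a functional that is strictly positive on all of them. So the cone is proper. Order \(H'=H_R\) by \(K_R\). The map \(\rho\) induces a positive linear injection \(J:H_S\to H_R\).

Let \(u\) be the uniform distribution on \(S\), and let \(\Omega\) be a ball about \(0\) with \(u+\Omega\subseteq\Delta_S\). Let \((f_i)\) be a directed family of \(d\)-deflations of \(\Vone(P)\) with supremum \(\id\). The monotone maps
\[
F_i(h)=\rho_*f_i(u+h)-\rho_*u\qquad(h\in\Omega)
\]
are uniformly bounded and increase pointwise to \(J\). By Lemma~\ref{lem:flux}, \(T_{F_i}\in\mathcal R_d\).

Choose an increasing sequence \((F_k)\) from this family that converges to \(J\) on a countable dense subset of \(\Omega\). Every \(h\in\Omega\) is approached by points \(h'\le h\) of that subset, and \(F_k(h')\le F_k(h)\le Jh\). By \eqref{eq:interval}, \(F_k\to J\) everywhere. Dominated convergence gives \(J=T_J\in\mathcal R_d\).

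Write \(J=\sum_jA_j\), with each \(A_j\) positive and of rank at most \(d\). For an edge vector \(\gamma\), the vector \(J\gamma\) spans an extreme ray of \(K_R\) by Lemma~\ref{lem:hasse}. Hence \(A_j\gamma=\lambda_j(\gamma)J\gamma\) for some \(\lambda_j(\gamma)\ge0\). Up to a scalar, the edge vectors of a cycle satisfy exactly one linear relation, \(\sum\pm\gamma=0\). Applying \(A_j\) and using the injectivity of \(J\) gives \(\sum\pm\lambda_j(\gamma)\gamma=0\). So \(\lambda_j\) is constant on each cycle, and hence on all edges of \(\Gamma\). Every \(A_j\) is therefore a multiple of \(J\). At least one is nonzero, so \(|S|-1=\operatorname{rank}J\le d\).
\end{proof}

\section{Proof of the classification}\label{sec:class}

\subsection{The obstruction for arbitrary dcpos}

\begin{proposition}[Necessity]\label{prop:necessity}
If \(P\) is a nonempty dcpo and \(\Vone(P)\in\RB_d\), then \(P\) is a \((d+1)\)-block tree.
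\end{proposition}

\begin{proof}
The least valuation lies below every \(\delta_x\), so any point of its support is least in \(P\). This proves (B1), which is also shown in \cite{Chen}.

Next we claim that, for \(a\le t\), the set
\[
I(a,t)=\{z\le t:z\parallel a\}
\]
is finite. Otherwise Ramsey's theorem gives a chain or an antichain \(C\subseteq I(a,t)\) with \(d\) elements. In the induced order, \(S=\{\bot,a,t\}\cup C\) is a lattice. Its Hasse graph is a cycle or a complete bipartite graph with parts of sizes \(2\) and \(d+1\), so it is \(2\)-connected. Define
\[
\rho(x)=\inf\nolimits_S\{s\in S:x\le s\}.
\]
The set in braces stabilizes along each directed set, to its value at the supremum. Thus \(\rho:P\to S\) is a Scott-continuous retraction. Since \(|S|=d+3\), this contradicts Proposition~\ref{prop:block}.

For (B2), let \(\Gamma\) be a finite \(2\)-connected subgraph of the Hasse graph, with vertex set \(S\). Let \(W\) be the union of \(S\) and the sets \(I(x,y)\) for the edges \(x\prec y\) of \(\Gamma\). Put
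\[
\rho(z)=\{w\in W:z\not\le w\},
\]
and order the finite set \(R=\rho(P)\) by inclusion. Then \(R\) is pointed, and \(\rho\) is Scott-continuous and injective on \(S\). Suppose that \(\rho(x)\subseteq\rho(z)\subseteq\rho(y)\) for an edge \(x\prec y\) of \(\Gamma\). Since \(y\in W\), we have \(z\le y\). If \(z\parallel x\), then \(z\in\rho(x)\setminus\rho(z)\), which is impossible. So \(z\le x\) or \(z=y\), and \(\rho(z)\) equals \(\rho(x)\) or \(\rho(y)\). Hence \(\rho(x)\prec\rho(y)\), and Proposition~\ref{prop:block} gives \(|S|\le d+1\).

For (B3), let \(a,b\le t\) with \(a\parallel b\). We first find a minimal common upper bound in \(\down t\). The sets
\[
U=P\setminus\down I(a,t),\qquad V=P\setminus\down I(b,t)
\]
are open neighbourhoods of \(a\) and \(b\), respectively. A point of \(U\cap V\cap\down t\) is comparable with both \(a\) and \(b\) and is below neither, so it is above both. Since \(\Vone(P)\) is an FS-domain, it has a self-map \(f\) with a finite separating set \(M\) such that \(f(\delta_a)(U)>1/2\) and \(f(\delta_b)(V)>1/2\).

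Let \(C\subseteq\down t\) be a nonempty chain of common upper bounds of \(a\) and \(b\). The finite sets
\[
\{m\in M:f(\delta_a),f(\delta_b)\le m\le\delta_c\}\qquad(c\in C)
\]
are nonempty and nested, so they have a common member \(m\). Then \(m(U\cap V)>0\). A point of \(U\cap V\cap\supp m\) lies below all of \(C\) and above both \(a\) and \(b\). Zorn's lemma now gives a minimal common upper bound \(t_0\le t\).

Since \(P\) is a pointed dcpo, \(a\) and \(b\) also have a maximal common lower bound \(s\). Take maximal chains in \([s,t_0]\) through \(a\) and through \(b\). By the choice of \(s\) and \(t_0\), the inner points of the first chain lie in \(I(b,t)\), and those of the second lie in \(I(a,t)\). Both chains are therefore finite and saturated, and they meet only at their endpoints.
\end{proof}

\subsection{The positive case for finite posets}

The functions \(\varphi\) and \(F\) in the next proof are taken from the construction of Xi, Shen and Zhao \cite[Section 3]{XSZ}. We verify the properties that we need.

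\begin{proposition}[Finite block trees]\label{prop:finite}
If \(P\) is a finite \((d+1)\)-block tree, then \(\Vone(P)\in\RB_d\).
\end{proposition}

\begin{proof}
We may assume \(n=|P|\ge2\). The space \(H_P\) is the direct sum of the spaces \(H_B\) over the blocks \(B\), since these span it and \(\sum_B(|B|-1)=n-1\). Each Hasse edge lies in one block, so \(K_P\) is a \(d\)-cone by Lemma~\ref{lem:hasse}. Let \(O\) be the relative interior of \(\Delta_P\), regarded after translation as an open subset of \(H_P\).

For \(0<b<1\) and \(r,t\in[0,1]\), put
\[
a=\exp(-1/b),\qquad \varphi(r)=\max(0,1+b\log r),\qquad F(r,t)=\int_0^t\bigl(\varphi(r)-\varphi(s)\bigr)_+\,ds,
\]
with \(\varphi(0)=0\). The function \(F\) is continuous and nondecreasing in each variable, and \(F(r,t)\le F(r,r)=b(r-a)_+\). For \(\mu\in O\), write \(r_x=\mu(\up x)\) and define
\[
G(\mu)=\sum_{x\ne\bot}\Bigl(\mu_x\varphi(r_x)+\sum_{y>x}F(r_x,r_y)\Bigr)\delta_x .
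\]
For every upper set \(U\ne P\),
\begin{equation}\label{eq:G}
G(\mu)(U)\le(1+n^2b)\mu(U),\qquad\text{and}\qquad G(\mu)(U)=0\ \text{ if }\mu(U)\le a .
\end{equation}

We claim that \(G(\mu)(U)\) is monotone in \(\mu\). By Lemma~\ref{lem:hasse} and subdivision of segments in \(O\), it suffices to consider moving mass \(\theta\) along a cover \(x\prec y\). This leaves \(r_x\) fixed, increases \(r_y\) by \(\theta\), and decreases no \(r_z\). The coefficient of \(\delta_y\) gains at least \(\theta\varphi(r_y+\theta)\). If \(x\ne\bot\), the coefficient of \(\delta_x\) changes by at least
\[
-\theta\varphi(r_x)+F(r_x,r_y+\theta)-F(r_x,r_y)\ \ge\ -\theta\varphi(r_y+\theta).
\]
No other coefficient decreases. Since \(x\in U\) implies \(y\in U\), the claim follows.

Let \(u\) be uniform on \(P\), and put \(\eta=ab/2\) and \(c^{-1}=(1+b)(1+n^2b)\). Define
\[
\alpha(\mu)=(1-\eta)\mu+\eta u,\qquad \beta(\mu)=cG(\mu)+\bigl(1-cG(\mu)(P)\bigr)\delta_\bot .
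\]
The maps \(\alpha:\Delta_P\to O\) and \(\beta:O\to\Delta_P\) are monotone and continuous, and \(\alpha\) has compact image. If \(\alpha(\mu)(U)>a\), then \(\mu(U)>a/2\), so
\[
\alpha(\mu)(U)\le\mu(U)+\eta\le(1+b)\mu(U).
\]
Together with \eqref{eq:G}, this gives \(\beta\alpha\le\id\). Thus \(\beta\alpha\) is a \(d\)-deflation.

For \(x\ne\bot\), we have \((\beta\alpha\mu)_x\ge c(1-\eta)\mu_x\varphi((1-\eta)\mu_x)\), and the right side tends to \(\mu_x\) as \(b\downarrow0\). Hence, for fixed \(\mu\) and \(0<\eps<1\), we have \(\beta\alpha\mu\ge(1-\eps)\mu+\eps\delta_\bot\) for all small \(b\). The maps \(\beta\alpha\) are therefore dense, and Lemma~\ref{lem:dense} applies.
\end{proof}

\subsection{Infinite block trees and the classification}

\begin{lemma}[Finite approximation of block trees]\label{lem:structure}
Let the dcpo \(P\) be an \(n\)-block tree. Then \(\id_P\) is a directed supremum of maps that factor Scott-continuously through finite \(n\)-block trees.
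\end{lemma}

\begin{proof}
In this proof, \(B\) ranges over the vertex sets of the maximal finite \(2\)-connected subgraphs of the Hasse graph. By (B2), every cycle lies in some \(B\). A cycle with two vertices in \(B\) lies entirely in \(B\).

\emph{Step 1: each \(B\) has a least element.} If \(a,b\prec t\) are distinct points of \(B\), then (B3) gives descending saturated chains in \(B\) from \(a\) and \(b\) to a common point. So descent along covers in \(B\) is terminating and locally confluent. By Newman's lemma \cite{Newman}, all maximal descents from a given point end at the same point. Adjacent vertices have the same endpoint and \(B\) is connected, so there is a single endpoint \(r_B\). Put \(B^\circ=B\setminus\{r_B\}\).

\emph{Step 2: \(\down x\setminus B^\circ=\down r_B\) for \(x\in B^\circ\).} Take \(r_B=x_0\prec\dots\prec x_k=x\) in \(B\). Let \(z\le x\) with \(z\not\le r_B\), and let \(i\ge1\) be least with \(z\le x_i\). If \(z\ne x_i\), then \(z\parallel x_{i-1}\). The two chains in \(\down x_i\) supplied by (B3) must then end at \(x_i\), so they form a cycle through \(z\), \(x_{i-1}\) and \(x_i\). In either case \(z\in B^\circ\).

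In particular, all lower covers of \(x\in B^\circ\) lie in \(B\), and there is at least one. Hence the sets \(B^\circ\) are pairwise disjoint. Condition (B3) also gives
\begin{equation}\label{eq:star}
a,b\le t,\ a\parallel b\quad\Longrightarrow\quad a,b\text{ lie in one }B^\circ\text{ and have an upper bound in }B^\circ\cap\down t .
\end{equation}

\emph{Step 3: finite subposets.} Partition \(P\setminus\{\bot\}\) into \emph{pieces}, namely the sets \(B^\circ\) and the remaining singletons. A piece \(A\) has at most \(n-1\) elements, and \(L(A)=\down x\setminus A\) is a lower set independent of \(x\in A\). Call \(S\) \emph{admissible} if it is the union of \(\{\bot\}\) and finitely many pieces. By \eqref{eq:star}, \(S\cap\down y\) then has a greatest element for every \(y\in P\).

We show by induction on the number of pieces that \(S\) is an \(n\)-block tree. Choose a piece \(A\subseteq S\) maximizing \(|L(A)\cap S|\). Then \(A\) is an upper set of \(S\): a different piece containing a point above \(x\in A\) would have its lower set containing \(L(A)\cup\{x\}\). The set \(S'=S\setminus A\) is admissible, and \(c=\max(S'\cap\down x)\) is independent of \(x\in A\). Every Hasse edge of \(S\) between \(S'\) and \(A\) contains \(c\). So every \(2\)-connected subgraph lies in \(S'\) or in \(A\cup\{c\}\), which completes the induction.

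\emph{Step 4: the approximating maps.} Let \(E\) be directed with \(\sup E\ge x\), and suppose that no member of \(E\) lies in \(\up x\). If \(x\in B^\circ\), then \(E\subseteq B^\circ\cup\down r_B\) by Step 2 and \eqref{eq:star}. Then either \(\sup E\le r_B\), or \(E\) is eventually in the finite set \(B^\circ\) and contains its supremum. Both are impossible. So \(x\) lies in no \(B^\circ\). By \eqref{eq:star}, \(E\subseteq\down x\), and hence \(\sup E=x\).

It follows that the Scott interior \(O_x\) of \(\up x\) always contains \(\up x\setminus\{x\}\), and that it equals \(\up x\) if \(x\) lies in some \(B^\circ\). For admissible \(S\), put
\[
f_S(y)=\max\{x\in S:y\in O_x\}.
\]
The set in braces contains \(\bot\) and is directed by \eqref{eq:star}, so the maximum exists. The maps \(f_S:P\to S\) are Scott-continuous, lie below the identity, and increase with \(S\). If \(y\in O_y\), then \(f_S(y)=y\) whenever \(y\in S\). Otherwise \(y\) is a directed supremum of points \(x<y\), and each satisfies \(x\le f_S(y)\) whenever \(x\in S\). Thus \(\sup_Sf_S=\id_P\).
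\end{proof}

\begin{theorem}[Classification]\label{thm:main}
Let \(P\) be a nonempty dcpo and let \(1\le d<\infty\). Then \(\Vone(P)\in\RB_d\) if and only if \(P\) is a \((d+1)\)-block tree.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:necessity}. Conversely, the pushforwards of the maps in Lemma~\ref{lem:structure} have directed supremum \(\id_{\Vone(P)}\). They factor through domains \(\Vone(S)\), which belong to \(\RB_d\) by Proposition~\ref{prop:finite}. Now apply Lemma~\ref{lem:approx}.
\end{proof}

\begin{corollary}[A strict hierarchy]\label{cor:strict}
We have \(\RB=\RB_2\subsetneq\RB_3\subsetneq\RB_4\subsetneq\cdots\). Each of these classes is closed under finite products, function spaces, retracts and bilimits. None contains the powerdomains of all finite lattices.
\end{corollary}

\begin{proof}
For \(d\ge3\), adjoin a bottom and a top to an antichain of \(d-1\) points. The Hasse graph of this lattice is \(2\)-connected and has \(d+1\) vertices, so its powerdomain lies in \(\RB_d\setminus\RB_{d-1}\). The closure properties are Lemma~\ref{lem:approx} and Theorem~\ref{thm:ccc}.
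\end{proof}

Consequence (1) of the introduction follows by taking \(d=n-1\).

\begin{remark}[Subprobability valuations]
Let \(P_\bot\) be \(P\) with a new least element. Since \(\Vsub(P)\cong\Vone(P_\bot)\), we have \(\Vsub(P)\in\RB_d\) exactly when \(P_\bot\) is a \((d+1)\)-block tree. The objects of \(\omega\mathbf{FVA}\) are by definition approximated through domains \(\Vsub(P)\) with \(P\) finite, so Lemma~\ref{lem:approx} gives \(\omega\mathbf{FVA}\subseteq\RB_\infty\).
\end{remark}

\section{The limiting case}\label{sec:infty}

\subsection{A kernel criterion}

For \(d=\infty\), an approximation property replaces the condition on blocks.

\begin{theorem}[Classification for \(d=\infty\)]\label{thm:kernel}
Let \(P\) be a nonempty dcpo. Then \(\Vone(P)\in\RB_\infty\) if and only if \(P\) is pointed and continuous and has the following property. Given \(\eps>0\) and finitely many open sets \(U_i\) with points \(x_i\in U_i\), there are a finite set \(M\subseteq P\) and a Scott-continuous map \(p:P\to\Vone(M)\) such that
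\[
p(x)\le\delta_x\ \text{ for all }x,\qquad p(x_i)(U_i)>1-\eps\ \text{ for all }i .
\]
In particular, \(\RB_\infty\) is closed under \(\Vone\).
\end{theorem}

\begin{proof}
Suppose that \(\Vone(P)\in\RB_\infty\). As before, \(P\) is pointed. Let \(U\) be open with \(x\in U\). Choose a finitely separated \(g\) with \(g(\delta_x)(U)>0\), and a point \(a\in U\cap\supp g(\delta_x)\). Then \(\{y:g(\delta_x)\ll\delta_y\}\) is an open neighbourhood of \(x\) contained in \(\up a\). Hence \(P\) is continuous \cite[Exercise II-1.35]{Gierz}.

Now choose an \(\infty\)-deflation \(f\), a small \(t>0\) and a finitely separated \(g\) such that \((gf_t\delta_{x_i})(U_i)>1-\eps\) for all \(i\). Lemma~\ref{lem:round} gives a finite set \(N\subseteq\Vone(P)\) and a map \(q:\Vone(P)\to\Vone(N)\), with \(q(\mu)\) carried by \([f_t\mu,\mu]\). Proceeding along a linear extension of \(N\), choose for each \(\nu\in N\) a simple probability valuation \(\nu'\ll\nu\) above \(g(\nu)\) and above \(\lambda'\) for all \(\lambda<\nu\) in \(N\). Put
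\[
p(x)=\sum_{\nu\in N}q(\delta_x)_\nu\,\nu' .
\]
This map is Scott-continuous, its values are carried by one finite set, and \(gf_t\delta_x\le p(x)\le\delta_x\).

Conversely, take finitely many open sets \(\mathcal U_k\subseteq\Vone(P)\) and points \(\mu_k\in\mathcal U_k\). Choose simple valuations \(\sum_ir_{ki}\delta_{x_i}\le\mu_k\) in \(\mathcal U_k\). Then choose \(a_i\ll x_i\) and \(\eps>0\) such that
\[
(1-\eps)\sum_ir_{ki}\delta_{a_i}+\eps\delta_\bot\in\mathcal U_k\qquad\text{for all }k .
\]
Take \(p\) for the sets \(U_i=\{y:a_i\ll y\}\), and add \(\bot\) to \(M\). Then \(p^\dagger\le\id\) and \(p^\dagger(\mu_k)\in\mathcal U_k\). Since \(p^\dagger\) factors through \(\Vone(M)\), Proposition~\ref{prop:finite} and Lemma~\ref{lem:approx} give \(\Vone(P)\in\RB_\infty\).

Finally, every \(P\in\RB_\infty\) satisfies the criterion by Lemma~\ref{lem:round}.
\end{proof}

One might expect this criterion to describe the FS-domains, or the pointed Lawson-compact domains. The next two subsections disprove both guesses.

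\subsection{A summability threshold}

Let \(A_1,A_2,\dots\) be finite antichains of sizes \(w_j\ge2\), and form the ordinal sum
\[
P_w=\{\bot\}\oplus A_1\oplus A_2\oplus\cdots\oplus\{\top\}.
\]
This is an algebraic domain whose only noncompact element is \(\top\). It is Lawson compact, because any two compact elements have a finite complete set of minimal upper bounds. It is not FS, because a monotone map below the identity that fixes \(A_1\) pointwise fixes every \(A_j\) pointwise.

\begin{proposition}[Ladders]\label{prop:ladder}
The conditions \(\Vone(P_w)\in\RB_\infty\), \(\Vone(P_w)\in\FS\) and \(\sum_j1/w_j=\infty\) are equivalent.
\end{proposition}

\begin{proof}
Suppose that the series diverges. Fix \(N\) and \(s_N\in(0,1)\), and put
\[
s_{j+1}=\min\bigl(1,\ s_j/(1-1/w_j)\bigr)\qquad(j\ge N).
\]
There is a first \(L\) with \(s_L=1\). Let \(u_j\) be uniform on \(A_j\). Define \(p(x)=(1-s_N)\delta_x+s_N\delta_\bot\) up to level \(N\). For \(x\in A_j\) with \(N<j\le L\), put \(p(x)=(1-s_j)\delta_x+s_ju_{j-1}\). Above level \(L\), put \(p(x)=u_{L-1}\).

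Let \(a\in A_j\) and \(x\in A_{j+1}\), where \(N\le j<L\). Then \(p(x)\) has no mass below level \(j\), and
\[
p(x)(\up a)=1-s_{j+1}(1-1/w_j)\ge1-s_j .
\]
Hence \(p(a)\le p(x)\). So \(p\) is monotone, and it is Scott-continuous because it is constant from level \(L\) on. Every nonempty open set contains all sufficiently high levels. Taking \(N\) large and \(s_N\) small therefore verifies the criterion of Theorem~\ref{thm:kernel}.

Suppose instead that the series converges and that \(\Vone(P_w)\in\FS\). For a finitely separated \(f\), put
\[
s_j=\max_{a\in A_j}\bigl(1-f(\delta_a)(\up a)\bigr).
\]
Choose \(f\) with \(s_1<\prod_j(1-1/w_j)\). For \(x\in A_{j+1}\), the valuation \(f(\delta_x)\) is carried by the finite set \(\down x\). If it has mass \(1-\theta\) at \(x\), then it has mass at most \(\theta/w_j\) at some \(a\in A_j\). Monotonicity gives \(1-s_j\le1-\theta+\theta/w_j\). Thus \(s_{j+1}\le s_j/(1-1/w_j)\), and \(s_j<1\) for all \(j\). However, \(f(\delta_\top)\ll\delta_\top\) gives \(f(\delta_\top)\le\delta_a\) for some \(j\) and some \(a\in A_j\). This forces \(s_{j+1}=1\), a contradiction.
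\end{proof}

\subsection{An FS-domain beyond the hierarchy}

A Banach space has the \emph{approximation property} if its identity is a limit of bounded finite-rank operators, uniformly on compact sets. Enflo \cite{Enflo} constructed a separable Banach space without it. The following example is a domain of formal balls; compare \cite{Lawson}. The use of a compact convex generating set comes from Godefroy and Ozawa \cite{GO}, and the final averaging step comes from Godefroy and Kalton \cite{GK}.

\begin{theorem}[The hierarchy does not exhaust \(\FS\)]\label{thm:enflo}
There is a countably based FS-domain \(D\) such that neither \(D\) nor \(\Vone(D)\) belongs to \(\RB_\infty\).
\end{theorem}

\begin{proof}
Let \(X\) be a separable real Banach space without the approximation property. Choose linearly independent vectors \(x_i\) with dense span and \(\sum_i\|x_i\|\le1\). The set \(C=\{\sum_is_ix_i:0\le s_i\le1\}\) is compact and has diameter at most one. Order \(X\times\R\) by
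\[
(x,r)\le(y,s)\quad\Longleftrightarrow\quad\|x-y\|\le r-s .
\]
Let \(D=(C\times[0,4))\cup\{\bot\}\), where \(\bot=(0,5)\). This is a pointed dcpo in which directed suprema are norm limits.

For \(0<\eps<1\), let \(f_\eps(x,r)=(x,r+\eps)\) if \(r+\eps<4\), and let \(f_\eps(x,r)=\bot\) otherwise. These maps are Scott-continuous and increase to the identity as \(\eps\downarrow0\). The point \((x,r+\eps/2)\) lies between \((y,s+\eps)\) and \((y,s)\) for all \((y,s)\) near \((x,r)\). By compactness of \(C\times[0,4-\eps]\), the map \(f_\eps\) has a finite separating set \(M_\eps\). So \(D\) is an FS-domain, and the sets \(M_{1/k}\), \(k\ge2\), together form a countable basis.

By Theorem~\ref{thm:kernel}, it suffices to rule out \(\Vone(D)\in\RB_\infty\). Assume this holds, and fix \(\eps\). Apply that theorem to the points \((y,s)\in M_\eps\) and their open neighbourhoods \(\{(x,r):r<s+\eps\}\). Let \((u(z),\rho(z))\in X\times[0,5]\) be the barycentre of \(p(z)\). The order of \(X\times\R\) is defined by the linear functionals \(\lambda(x)-r\) with \(\|\lambda\|\le1\). Hence the barycentre is monotone in \(z\) and lies below \(z\). The range of \(u\) lies in a finite-dimensional subspace.

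For \((y,s)\in M_\eps\), we have \(\rho(y,s)\le s+6\eps\). For \(x\in C\) and \(0\le r\le2\), separation then gives \(\rho(x,r)\le r+7\eps\), and so \(\|u(x,r)-x\|\le7\eps\). Put
\[
G(x)=\int_1^2u(x,r)\,dr\qquad(x\in C).
\]
The integrand has bounded variation, and \(\|G(x)-x\|\le7\eps\). If \(x,y\in C\) and \(h=\|x-y\|\), then \((x,r)\) and \((y,r)\) both lie between \((x,r+h)\) and \((x,r-h)\). By monotonicity,
\[
\|G(x)-G(y)\|\le2\int_1^2\bigl(\rho(x,r+h)-\rho(x,r-h)\bigr)\,dr\le2\int_{2-h}^{2+h}\rho(x,r)\,dr\le20h .
\]

Let \(\widehat G(s)=G(\sum_is_ix_i)\) on \([0,1]^{\mathbb N}\), equipped with the product Lebesgue measure. Define a linear map on the span of the \(x_i\) by
\[
T_\eps x_i=\int\partial_i\widehat G\,ds=\int\bigl(\widehat G|_{s_i=1}-\widehat G|_{s_i=0}\bigr)\,ds .
\]
Rademacher's theorem in the first \(n\) variables gives
\[
\Bigl\|\sum_{i\le n}a_i\partial_i\widehat G\Bigr\|\le20\Bigl\|\sum_{i\le n}a_ix_i\Bigr\|
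\]
almost everywhere. Thus \(T_\eps\) extends to a finite-rank operator on \(X\) of norm at most \(20\). Also \(\|T_\eps x_i-x_i\|\le14\eps\) for every \(i\). As \(\eps\downarrow0\), these uniformly bounded operators converge to the identity on a dense subspace, and hence uniformly on compact sets. This contradicts the choice of \(X\).
\end{proof}

\begin{corollary}[The probabilistic closure of \(\RB\)]
The smallest class that contains \(\RB\) and is closed under \(\Vone\), finite products, function spaces, retracts and bilimits is contained in no \(\RB_d\) with \(d\) finite. It is contained in \(\RB_\infty\), and so it omits a countably based FS-domain.
\end{corollary}

\begin{proof}
The first statement follows from Corollary~\ref{cor:strict}. The second follows from Lemma~\ref{lem:approx} and Theorems~\ref{thm:ccc}, \ref{thm:kernel} and~\ref{thm:enflo}.
\end{proof}

\end{document}
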